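\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nonsp}{E(\mathcal{M},\tau)}

\begin{document}
\title{$k$-rotund spaces without equivalent rotund norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 subject classification} 46B03, 46B20, 46B26, 46A22, 46L52}

\begin{abstract}
A Banach space is $k$-rotund if all convex subsets of its unit sphere have dimension less than $k$. We show that for every $k\in\mathbb N$ there is a $(k+1)$-rotund Banach space with no equivalent $k$-rotund norm. In particular, a space whose faces have dimension at most one need not have an equivalent rotund norm. We also find a compact space $K$ such that $C(K)^*$ has an equivalent $(k+1)$-rotund dual norm but no equivalent $k$-rotund dual norm. Hence the dimension of sets of Hahn--Banach extensions, minimized over all equivalent norms, takes every finite value. Both constructions are in ZFC, over the real and the complex field. We conclude by showing that a symmetric space of measurable operators $\nonsp$ behaves differently: either it has an equivalent rotund norm, or every equivalent norm has a nonseparable face.
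\end{abstract}

\maketitle

\section{Preliminaries}

This article asks whether the scale of $k$-rotundity collapses when one is allowed to pass to an equivalent norm. We show that it does not collapse at any step, either for arbitrary norms or for dual norms.

The notion of $k$-rotundity, or $k$-strict convexity, goes back to Singer's work on best approximation \cite{Si}. (It should not be confused with the full $k$-rotundity of Fan and Glicksberg.) Liu and Zhuang \cite{LZ} extended the Taylor--Foguel theorem by proving that $Y^*$ is $k$-rotund exactly when no functional on a subspace of $Y$ has $k+1$ linearly independent norm-preserving extensions. Czerwi\'nska and Kami\'nska \cite{CK} described the $k$-extreme points of symmetric spaces of measurable operators, and transferred $k$-rotundity from $E$ to $\nonsp$.

The usual examples separating $k$-rotundity from $(k+1)$-rotundity are separable, so the difference disappears after a renorming \cite{Cl}. For stronger versions of the property it disappears in every space. A $k$-uniformly rotund space is superreflexive \cite{Su}, and so has a uniformly rotund norm \cite{En}. If every point of the unit sphere lies in slices of arbitrarily small Kuratowski index, then there is a locally uniformly rotund norm, see \cite{GOOT}. Montesinos and Orihuela have announced the same conclusion for norms with separable denting faces \cite{Or}, in connection with the problem of Lindenstrauss \cite{Li} of describing the spaces that have a rotund norm. We have not seen their preprint. Linear topological solutions of that problem are given in \cite{MOTZ,OST}.

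Spaces without a rotund norm were found by Day \cite{Day}, Dashiell and Lindenstrauss \cite{DL} and Haydon \cite{H}, among others. Talagrand \cite{Ta} showed that $C[0,\omega_1]^*$ has no rotund dual norm. In Day's space every equivalent norm has nonseparable faces \cite{P}. To our knowledge, no space without a rotund norm was known to have a norm with finite dimensional faces. The examples below show that no assumption on the size of the faces alone, short of rotundity itself, yields a rotund norm.

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and $B_X$ is the closed unit ball of a Banach space $X$. The dimension of a non-empty convex set $F$ is $\dim F=\dim_{\K}\spn(F-F)$. Segments are always closed and non-degenerate, and an \emph{inner point} of a segment is a point other than its ends. An equivalent norm on a dual space is a dual norm if and only if it is weak$^*$ lower semicontinuous. A \emph{club} is a closed unbounded subset of $\omega_1$ or $\omega_2$, and a \emph{stationary} set is one that meets every club. For renorming theory we refer to \cite{DGZ}.

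\begin{definition}
Let $N$ be an equivalent norm on $X$. A unit vector is \emph{$k$-extreme} if it is not the average of $k+1$ linearly independent unit vectors, and $N$ is \emph{$k$-rotund} if all unit vectors are $k$-extreme. A non-empty convex set is \emph{$N$-flat} if $N$ is constant on it. We denote by $d(N)$ the supremum of the dimensions of $N$-flat sets, and put
\begin{align*}
r(X)&=\min\{d(N):\ N\text{ is an equivalent norm on }X\},\\
r^*(X)&=\min\{d(N):\ N\text{ is an equivalent dual norm on }X^*\}.
\end{align*}
These numbers belong to $\{0,1,2,\dots,\infty\}$.
\end{definition}

\begin{lemma}\label{lm:flat}
A norm $N$ is $k$-rotund if and only if $d(N)\leq k-1$.
\end{lemma}
\begin{proof}
Let $F$ be a convex subset of the unit sphere. Separating $F$ from the open unit ball, we get a functional of norm one which equals $1$ on $F$. Hence $x_0,\dots,x_k\in F$ are linearly independent if and only if $x_1-x_0,\dots,x_k-x_0$ are. On the other hand, if an average of unit vectors has norm one, then a functional norming it equals $1$ at each of them, and so their convex hull is flat.
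\end{proof}

By a \emph{gauge} on $X$ we mean a sublinear function $p:X\to[0,\infty)$ such that $p\leq C\|\cdot\|$ for some $C$. A gauge is Lipschitz and satisfies
\begin{equation}\label{eq:defect}
\frac{p(u)^2+p(v)^2}{2}-p\Big(\frac{u+v}2\Big)^2\geq\frac{(p(u)-p(v))^2}{4}.
\end{equation}
The next two lemmas are versions of standard devices which originate in Day's norm on $c_0(\Gamma)$; compare \cite[Lemma VII.1.1]{DGZ} and \cite[Section 2]{OST}.

\begin{lemma}\label{lm:sum}
Given countably many gauges $p_n$ on $X$, there is an equivalent norm $N$ such that each $p_n$ is constant on every $N$-flat set. If $X$ is a dual space and all $p_n$ are weak$^*$ lower semicontinuous seminorms, then $N$ can be chosen to be a dual norm.
\end{lemma}
\begin{proof}
We may assume that $p_n\leq\|\cdot\|$. Let
\[
N(x)^2=\|x\|^2+\sum_n2^{-n}\int p_n(\zeta x)^2\,d\zeta,
\]
where $d\zeta$ is the Haar probability on the unimodular scalars. Then $N$ is an equivalent norm, and under the additional assumption it is weak$^*$ lower semicontinuous. If $u,v$ lie in an $N$-flat set, then (\ref{eq:defect}) gives $p_n(\zeta u)=p_n(\zeta v)$ for almost all $\zeta$. By continuity this holds for $\zeta=1$.
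\end{proof}

\begin{lemma}\label{lm:select}
Let $\{p_i\}_{i\in\Gamma}$ be an infinite family of gauges with $\sup_ip_i\leq C\|\cdot\|$. For each finite set $A\subset\Gamma$ let $\mathcal Q_A$ be a countable, possibly empty, family of gauges. Then there is an equivalent norm $N$ with the following property. If $x$ is an inner point of an $N$-flat segment $I$, $\epsilon>0$, and the set $A=\{i:\,p_i(x)>\epsilon\}$ is finite, then all $p_i$, $i\in A$, and all members of $\mathcal Q_A$ are constant on $I$.

If $X$ is a dual space and all the given gauges are weak$^*$ lower semicontinuous seminorms, then $N$ can be chosen to be a dual norm.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lm:sum} to each $\mathcal Q_A$, and rescale the resulting norm to get a norm $q_A\leq\|\cdot\|$. For $n\geq0$ and $m\geq1$ define the gauge
\[
g_{n,m}=\sup_{B\subset\Gamma,\ |B|=n}\Big(\sum_{i\in B}p_i^2+\frac1mq_B^2\Big)^{1/2}.
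\]
Let $N$ be the norm given by Lemma \ref{lm:sum} for the family $\{g_{n,m}\}$. In the dual case all these functions are weak$^*$ lower semicontinuous seminorms.

Let $I$, $x$, $\epsilon$ and $A$ be as in the statement, and let $n=|A|$. If $|B|=n$ and $B\neq A$, then
\[
\sum_{i\in A}p_i(x)^2-\sum_{i\in B}p_i(x)^2\geq\min_{i\in A}p_i(x)^2-\epsilon^2>0.
\]
So for large $m$ the supremum defining $g_{n,m}(x)$ is attained at $B=A$. The convex function $h=\sum_{i\in A}p_i^2+q_A^2/m$ is bounded on $I$ by the constant $g_{n,m}^2$, with equality at the inner point $x$. Hence $h$ is constant on $I$. By (\ref{eq:defect}) so are $q_A$ and all $p_i$, $i\in A$, and therefore also the members of $\mathcal Q_A$.
\end{proof}

Given Banach spaces $G_\beta$, $\beta<\omega_1$, we denote by $\ell^c_\infty(G_\beta)$ the space of countably supported elements of their $\ell_\infty$-sum. The indices $\beta$ will be called \emph{levels}. The following fact underlies the arguments of \cite{Day,P}.

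\begin{lemma}\label{lm:tail}
Let $N$ be an equivalent norm on a closed subspace $X$ of $\ell^c_\infty(G_\beta)$, and let $\xi\in X$. There is $\beta<\omega_1$ such that $N(\xi')\geq N(\xi)$ for every $\xi'\in X$ which agrees with $\xi$ on all levels below $\beta$.
\end{lemma}
\begin{proof}
Choose a bounded functional $f$ on $\ell^c_\infty(G_\beta)$ with $f(\xi)=N(\xi)$ and $|f|\leq N$ on $X$. It is enough to find $\beta$ such that $f$ annihilates all vectors vanishing below $\beta$. If there were no such $\beta$, transfinite induction would give uncountably many disjointly supported unit vectors at which $f$ is positive. At infinitely many of them $f$ would exceed some $1/n$. This is impossible, since their finite sums have norm one.
\end{proof}

Three sections follow. In Section 2 we construct a space with $r(X)=k$ for each $k$, and a space with finite dimensional faces and $r(X)=\infty$. This is Theorem \ref{thm:main}. Section 3 deals with dual norms by a different method. Its main result, Theorem \ref{thm:dual}, gives $C(K)$ spaces with $r^*(C(K))=k$, and it is then applied to Hahn--Banach extensions. In Section 4 we return to the setting of \cite{CK} and show that $r(\nonsp)$ is always $0$ or $\infty$.

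\section{$k$-rotund renormings of Banach spaces}

Our space is spanned by vectors indexed by a tree of height $\omega_1$, as in Haydon's examples \cite{H}. At some levels these vectors have a free coordinate, and every equivalent norm turns out to be constant along the highest such coordinate of some vector. The new feature is that a free coordinate belongs to a whole level and not to a node. Adding vectors of the same height then creates no new flat directions, while the coordinates on the other levels can be controlled by the norm.

Fix rotund Banach spaces $W_\beta$, $\beta<\omega_1$. Let $T$ be the set of all functions $t=(c_t,\theta_t)$ on $\omega_1$ such that
\begin{itemize}
\item[(a)] $c_t\in c_0(\omega_1)$ and $0\leq c_t\leq1$;
\item[(b)] $\theta_t(\beta)\in B_{W_\beta}$, and $\theta_t(\beta)=0$ unless $\beta\in M(t)$, where $M(t)$ is the closure of $\{\eta+1:\,c_t(\eta)>0\}$ in the order topology of $\omega_1$.
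\end{itemize}
The set $M(t)$ is countable. We write $t|\beta$ for the restriction of $t$ to $[0,\beta)$. Note that whether $\beta\in M(t)$ depends only on $t|\beta$. Let
\[
V_\beta=\{t|\beta:\ t\in T,\ \beta\in M(t)\},\qquad V=\bigcup_{\beta<\omega_1}V_\beta,\qquad V^+=\bigcup_{\eta<\omega_1}V_{\eta+1}.
\]
We put $|v|=\beta$ for $v\in V_\beta$, and write $w\subset v$ if $v$ extends $w$.

Let $G_\beta=\ell_1(V_\beta)\oplus_\infty W_\beta$. Elements of $\ell_\infty^c(G_\beta)$ will be written as pairs $\xi=(z,y)$, where $z:V\to\K$ and $y(\beta)\in W_\beta$, so that
\[
\|\xi\|=\sup_{\beta<\omega_1}\max\Big\{\sum_{v\in V_\beta}|z(v)|,\ \|y(\beta)\|\Big\}.
\]
We regard each $W_\beta$ as a subspace of $\ell_\infty^c(G_\beta)$. For $t\in T$ let $z_t$ be the characteristic function of $\{t|\beta:\,\beta\in M(t)\}$, and let $\xi_t=(z_t,\theta_t)$. Then $\|\xi_t\|\leq1$. If $u|\beta=t|\beta$, then $\xi_u$ and $\xi_t$ agree on all levels below $\beta$. Define
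\[
X=\overline{\spn}\,\{\xi_t:\ t\in T\}.
\]

We first show that flat sets cannot be avoided in $X$.

\begin{proposition}\label{prop:lower}
For every equivalent norm $N$ on $X$ there is a club $\Omega\subset\omega_1$ such that for each $\gamma\in\Omega$ some translate of $B_{W_\gamma}$ is an $N$-flat subset of $X$.
\end{proposition}
\begin{proof}
To each sequence $a$ of countable ordinals, of finite length $n$, we assign $\alpha_a<\omega_1$ and $t_a\in T$ so that $t_a$ belongs to the set
\[
T_a=\{u\in T:\ u|\alpha_a=t_a|\alpha_a\ \text{ and }\ c_u\leq2^{-n}\text{ on }[\alpha_a,\omega_1)\}.
\]
We put $m_a=\sup\{N(\xi_u):\,u\in T_a\}$.

Start with $\alpha_\emptyset=0$ and $t_\emptyset=0$. Suppose that $a$ has length $n$ and has been treated, and let $a'$ be $a$ followed by $\eta$. Choose $t\in T_a$ with $N(\xi_t)>m_a-2^{-n}$. By Lemma \ref{lm:tail} there is a countable ordinal $\beta$, greater than $\alpha_a$, $\eta$ and $\sup M(t)$, such that $N(\xi_u)\geq N(\xi_t)$ whenever $u|\beta=t|\beta$. Let $t_{a'}$ be obtained from $t$ by changing $c_t(\beta)$ from $0$ to $2^{-n-1}$, and let $\alpha_{a'}=\beta+1$. Then $t_{a'}\in T_{a'}\subset T_a$, and
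\begin{equation}\label{eq:osc}
m_a-2^{-n}<N(\xi_u)\leq m_a\qquad\text{for all }u\in T_{a'}.
\end{equation}

Let $\Omega$ be the club of all limit ordinals $\gamma$ such that $\alpha_a<\gamma$ whenever all entries of $a$ are less than $\gamma$. Fix $\gamma\in\Omega$ and ordinals $\eta_n<\gamma$ increasing to $\gamma$, and let $a_n=(\eta_1,\dots,\eta_n)$. Then $\alpha_{a_n}\uparrow\gamma$, and the functions $t_{a_n}|\alpha_{a_n}$ extend one another. For $\theta\in B_{W_\gamma}$ let $u_\theta$ be equal to their union on $[0,\gamma)$, to $(0,\theta)$ at $\gamma$, and to zero above $\gamma$.

For every $n$, the function $c_{u_\theta}$ agrees with $c_{t_{a_n}}$ below $\alpha_{a_n}$ and is at most $2^{-n}$ elsewhere. Hence it belongs to $c_0(\omega_1)$. Its support is cofinal in $\gamma$, so $\gamma\in M(u_\theta)$ and $u_\theta\in T$. Therefore $u_\theta\in T_{a_n}$ for all $n$. By (\ref{eq:osc}), $N(\xi_{u_\theta})=\lim_nm_{a_n}$ does not depend on $\theta$. Since $\xi_{u_\theta}=\xi_{u_0}+\theta$, the set $\xi_{u_0}+B_{W_\gamma}$ is $N$-flat.
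\end{proof}

Our next goal is a norm on $X$ with no larger flat sets. For $\xi=(z,y)\in X$ define a function $D\xi$ on $V^+$ by
\[
D\xi(w)=c_t(\eta)z(w)\qquad\text{for }w=t|(\eta+1)\in V_{\eta+1}.
\]
The factor $c_t(\eta)\in(0,1]$ depends only on $w$. By (a) each $D\xi_t$ is in $c_0(V^+)$, so $D:X\to c_0(V^+)$ is a linear contraction. Put
\[
\alpha(\xi)=\sup\{|w|:\ w\in\supp D\xi\},
\]
where $\sup\emptyset=0$.

\begin{lemma}\label{lm:cont}
Let $\xi=(z,y)\in X$, $z(v)\neq0$ and $\eta<|v|$. Then there is $w\in\supp D\xi$ with $w\subset v$ and $|w|>\eta$. In particular $z$ vanishes on all levels above $\alpha(\xi)$, and $D\xi=0$ implies $z=0$.
\end{lemma}
\begin{proof}
If $v\in V^+$ take $w=v$. Otherwise $|v|$ is a limit ordinal, and the restrictions $w$ of $v$ which belong to $V^+$ have levels cofinal in $|v|$. It is enough to show that $z(w)\to z(v)$ as $|w|\uparrow|v|$. For $z=z_t$ this holds because either $t$ extends $v$, or $t$ and $v$ differ at an ordinal below $|v|$. The general case follows by linearity and uniform approximation.
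\end{proof}

For a finite set $A\subset V^+$ let $\beta_A=\max_{w\in A}|w|$, with $\beta_\emptyset=0$. Let $\Sigma_A$ be the countable set of all functions $\sigma:A\to\K$ with $|\sigma|\leq1$ and with rational real and imaginary parts. For $\sigma\in\Sigma_A$ and $\beta>\beta_A$ define
\begin{align*}
\ell_{\sigma,\beta}(z,y)&=\re\sum_{w\in A}\sigma(w)\sum_{v\in V_\beta,\ v\supset w}z(v),\\
p_{\sigma,\beta}(z,y)&=\max\{\|y(\beta)\|-\ell_{\sigma,\beta}(z,y),\,0\}.
\end{align*}
Each $p_{\sigma,\beta}$ is a gauge on $X$, bounded by $(1+|A|)\|\cdot\|$.

\begin{lemma}\label{lm:dom}
Let $\xi\in X$ and $\epsilon>0$. There is $\rho>0$ such that, for the finite set $A=\{w:\,|D\xi(w)|>\rho\}$ and some $\sigma\in\Sigma_A$, we have $p_{\sigma,\beta}(\xi)\leq4\epsilon$ for all but finitely many $\beta>\beta_A$.
\end{lemma}
\begin{proof}
Let $\xi=(z,y)$ and $\alpha=\alpha(\xi)$. Choose $\xi'=(z',y')=\sum_{i=1}^m\lambda_i\xi_{t_i}$, with distinct $t_i\in T$, such that $\|\xi-\xi'\|<\epsilon$. Let $\Delta$ be the finite set consisting of the first ordinals at which $t_i$ and $t_j$ differ, $i\neq j$.

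If $\beta\notin\Delta$, then $t_i|\beta=t_j|\beta$ implies $\theta_{t_i}(\beta)=\theta_{t_j}(\beta)$. Moreover $\theta_{t_i}(\beta)=0$ unless $t_i|\beta\in V_\beta$. Grouping the terms of $y'(\beta)$ according to $t_i|\beta$ we get
\begin{equation}\label{eq:dom}
\|y'(\beta)\|\leq\sum_{v\in V_\beta}|z'(v)|,\qquad\beta\notin\Delta.
\end{equation}
By Lemma \ref{lm:cont}, $z$ vanishes above $\alpha$. So for $\beta>\alpha$, $\beta\notin\Delta$, we have $p_{\sigma,\beta}(\xi)=\|y(\beta)\|\leq2\epsilon$, whatever $\rho$ and $\sigma$ are. If $\beta_A=\alpha$ for some $\rho$, the proof is finished.

Otherwise $\alpha$ is a limit ordinal, and it remains to deal with the levels $\beta<\alpha$. Fix $\beta_0<\alpha$ greater than all elements of $\Delta\cap[0,\alpha)$. Let $s_1,\dots,s_n$ be the distinct functions among the $t_i|\alpha$, and let $\Lambda_j$ be the sum of those $\lambda_i$ for which $t_i|\alpha=s_j$. The restrictions $s_j|\beta_0$ are distinct. For $\beta_0<\beta<\alpha$ put $J_\beta=\{j:\,s_j|\beta\in V_\beta\}$. Then $z'(s_j|\beta)=\Lambda_j$ for $j\in J_\beta$, and $z'$ vanishes on the rest of $V_\beta$.

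Let $J$ be the set of all $j$ such that $j\in J_\beta$ and $z(s_j|\beta)\neq0$ for some $\beta\in(\beta_0,\alpha)$. Since $\|\xi-\xi'\|<\epsilon$,
\begin{equation}\label{eq:rest}
\sum_{j\in J_\beta\setminus J}|\Lambda_j|<\epsilon,\qquad\beta_0<\beta<\alpha.
\end{equation}
For $j\in J$, Lemma \ref{lm:cont} gives $w_j\in\supp D\xi$ with $w_j\subset s_j$ and $|w_j|>\beta_0$. Take $\rho$ so small that $A$ contains all $w_j$ and $\beta_A>\beta_0$. Choose $\sigma\in\Sigma_A$, vanishing off $\{w_j:\,j\in J\}$, such that
\[
\sum_{j\in J}\big(|\Lambda_j|-\re(\sigma(w_j)\Lambda_j)\big)<\epsilon.
\]

Let $\beta_A<\beta<\alpha$. No node extends two of the $w_j$, so $|\ell_{\sigma,\beta}(\xi-\xi')|<\epsilon$. Also $\ell_{\sigma,\beta}(\xi')=\sum_{j\in J_\beta\cap J}\re(\sigma(w_j)\Lambda_j)$. Hence by (\ref{eq:dom}) and (\ref{eq:rest}),
\begin{align*}
\|y(\beta)\|&\leq\sum_{j\in J_\beta}|\Lambda_j|+\epsilon\leq\sum_{j\in J_\beta\cap J}|\Lambda_j|+2\epsilon\\
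&\leq\ell_{\sigma,\beta}(\xi')+3\epsilon\leq\ell_{\sigma,\beta}(\xi)+4\epsilon.
\end{align*}
Thus $p_{\sigma,\beta}(\xi)\leq4\epsilon$ for all $\beta>\beta_A$ outside $\Delta\cup\{\alpha\}$.
\end{proof}

\begin{proposition}\label{prop:upper}
There is an equivalent norm $N$ on $X$ such that every $N$-flat set is contained in a translate of one of the spaces $W_\alpha$.
\end{proposition}
\begin{proof}
For a finite $A\subset V^+$ and $\sigma\in\Sigma_A$, apply Lemma \ref{lm:select} to the family $\{p_{\sigma,\beta}\}_{\beta>\beta_A}$, with no additional gauges, and call the resulting norm $N_\sigma$. Let $\mathcal Q_A$ consist of the norms $N_\sigma$, $\sigma\in\Sigma_A$, and the seminorms $(z,y)\mapsto\|y(\beta)\|$, $\beta\leq\beta_A$. This family is countable. Let $N$ be the norm given by Lemma \ref{lm:select} for the seminorms $\xi\mapsto|D\xi(w)|$, $w\in V^+$, and the families $\mathcal Q_A$.

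Let $F$ be $N$-flat and let $I\subset F$ be a segment. Suppose that the linear functional $\xi\mapsto D\xi(w)$ is not constant on $I$. Then it is non-zero at an inner point. Since $D$ takes values in $c_0(V^+)$, Lemma \ref{lm:select} shows that its modulus is constant on $I$. This is impossible for a non-constant affine scalar function. Hence $D$ is constant on $F$. By Lemma \ref{lm:cont} the component $z$ is constant on $F$, and so is $\alpha=\alpha(\xi)$. Moreover, for each $\rho>0$ the set $A=\{w:\,|D\xi(w)|>\rho\}$ does not depend on $\xi\in F$, and all members of $\mathcal Q_A$ are constant on $I$.

It remains to show that $y(\beta)$ is constant on $I$ for $\beta\neq\alpha$. As $W_\beta$ is rotund, it is enough to prove this for $\|y(\beta)\|$.

\textbf{Case 1.} Let $\beta<\alpha$. For small $\rho$ we have $\beta\leq\beta_A$, so the seminorm $\|y(\beta)\|$ belongs to $\mathcal Q_A$.

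\textbf{Case 2.} Let $\beta>\alpha$. We may assume that $y(\beta)$ does not vanish identically on $I$. Choose an inner point $\xi$ of $I$ and $\epsilon>0$ such that $\|y(\beta)\|>4\epsilon$ at $\xi$. Take $A$ and $\sigma$ from Lemma \ref{lm:dom}. Then $\beta>\beta_A$, and $p_{\sigma,\beta}=\|y(\beta)\|$ on $I$, because $z$ vanishes on $V_\beta$. The set $\{\beta'>\beta_A:\,p_{\sigma,\beta'}(\xi)>4\epsilon\}$ is finite and contains $\beta$. Since $N_\sigma\in\mathcal Q_A$, the segment $I$ is $N_\sigma$-flat. By the choice of $N_\sigma$, the gauge $p_{\sigma,\beta}$ is constant on $I$.

Consequently $F-F\subset W_\alpha$.
\end{proof}

\begin{theorem}\label{thm:main}
The following hold over the real and over the complex field.
\begin{itemize}
\item[(i)] For every $k\in\mathbb N$ there is a $(k+1)$-rotund Banach space, of density at most continuum, which has no equivalent $k$-rotund norm.
\item[(ii)] There is a Banach space in which all convex subsets of the unit sphere are finite dimensional, and which has no equivalent $k$-rotund norm for any $k\in\mathbb N$.
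\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $W_\beta=\ell_2^k$ for all $\beta$. Then $T$ has the cardinality of the continuum. The norm of Proposition \ref{prop:upper} satisfies $d(N)\leq k$, and by Proposition \ref{prop:lower} every equivalent norm satisfies $d(N)\geq k$. Now apply Lemma \ref{lm:flat}.

(ii) Split $\omega_1$ into stationary sets $S_n$, $n\in\mathbb N$, and let $W_\beta=\ell_2^n$ for $\beta\in S_n$. All flat sets of the norm of Proposition \ref{prop:upper} are finite dimensional. Every club meets every $S_n$, so Proposition \ref{prop:lower} gives $r(X)=\infty$.
\end{proof}

\begin{corollary}
There is a real Banach space whose unit sphere contains no triangle, and which has no equivalent rotund norm.
\end{corollary}

\begin{remark}
In the space of Theorem \ref{thm:main} (i), Lemmas \ref{lm:cont} and \ref{lm:dom} show that $\ker D$ embeds into $c_0(\omega_1)$. The quotient $X/\ker D$ is mapped injectively into $c_0(V^+)$. Both therefore have equivalent rotund norms \cite{Day}. The first counterexample to the three-space problem for rotund renormings is due to Haydon \cite{H}.
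\end{remark}

\section{$k$-rotund renormings of dual spaces}

The norm of Proposition \ref{prop:upper} says nothing about weak$^*$ lower semicontinuous norms, so for dual spaces we argue differently. We build a well-ordered chain of $C(K)$ spaces along which $r^*$ starts at $0$, grows by at most one at a time, and ends at a value not less than $k$. The compact spaces arise by splitting the branches of a ladder system into finitely many points, in the manner of the double arrow space.

Let $S$ be the set of all ordinals $\delta<\omega_2$ of countable cofinality. We will use Shelah's club guessing theorem, which is a theorem of ZFC.

\begin{theorem}[{\cite[Chapter III]{Sh}, \cite[Theorem 2.17]{AM}}]\label{thm:guess}
There are strictly increasing sequences $b_\delta=(b_\delta(n))_{n\geq0}$, $\delta\in S$, with $\sup_nb_\delta(n)=\delta$, such that every club in $\omega_2$ contains all terms of some $b_\delta$.
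\end{theorem}

Fix such sequences, and fix $k\in\mathbb N$. Let $\Gamma$ be the set of all finite sequences of ordinals below $\omega_2$. For $s\in\Gamma$ let $|s|$ be its length and let $[s]$ be the set of its extensions in $\Gamma$, including $s$. For each $\delta\in S$ the sets
\[
R_{\delta,n}=[b_\delta|n]\setminus[b_\delta|(n+1)],\qquad n\geq0,
\]
form a partition of $\Gamma$. For $0\leq i\leq k$ let $\phi_{\delta,i}$ be the characteristic function of the union of those $R_{\delta,n}$ for which $n\equiv i \pmod{k+1}$.

For $0\leq i<k$ and $\gamma\leq\omega_2$ let $Y(i,\gamma)$ be the closed linear span in $\ell_\infty(\Gamma)$ of the functions
\[
\chi_{[s]}\quad(s\in\Gamma),\qquad\phi_{\delta,j}\quad(\delta\in S,\ j<i),\qquad\phi_{\delta,i}\quad(\delta\in S,\ \delta<\gamma).
\]
These spaces increase with the lexicographic order of the pairs $(i,\gamma)$, and $Y(i,0)=Y(i-1,\omega_2)$ for $i\geq1$. We note that for every $n$,
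\begin{equation}\label{eq:local}
\phi_{\delta,j}-\phi_{\delta,j}\chi_{[b_\delta|n]}\in\spn\{\chi_{[s]}:\,s\in\Gamma\}.
\end{equation}
If $s$ is not an initial segment of $b_\delta$, then $\phi_{\delta,j}$ is constant on $[s]$. Any two sets $[s]$ are nested or disjoint. For $\delta\neq\delta'$ the sets $[b_\delta|n]$ and $[b_{\delta'}|n]$ are eventually disjoint. It follows from these facts that a product of two generators of $Y(i,\gamma)$ is a linear combination of generators. Thus $Y(i,\gamma)$ is a closed self-adjoint subalgebra of $\ell_\infty(\Gamma)$ containing $1=\chi_{[\emptyset]}$, and so it is isometric to $C(K)$ for a compact space $K$.

For $Y=Y(i,\gamma)$, $s\in\Gamma$ and $\nu\in Y^*$ let
\[
p_s(\nu)=2^{-|s|}\sup\{|\nu(f\chi_{[s]})|:\ f\in B_Y\}.
\]
Each $p_s$ is a weak$^*$ lower semicontinuous seminorm. The sets $[s]$ with $|s|=n$ are pairwise disjoint, so
\begin{equation}\label{eq:ps}
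\sum_{|s|=n}p_s(\nu)\leq2^{-n}\|\nu\|.
\end{equation}
In particular $(p_s(\nu))_{s\in\Gamma}\in c_0(\Gamma)$.

\begin{lemma}\label{lm:base}
$r^*(Y(0,0))=0$.
\end{lemma}
\begin{proof}
By (\ref{eq:ps}), the formula $N(\nu)^2=\|\nu\|^2+\sum_s4^{-|s|}|\nu(\chi_{[s]})|^2$ defines an equivalent dual norm. It is rotund because the functions $\chi_{[s]}$ span a dense subspace of $Y(0,0)$.
\end{proof}

\begin{lemma}\label{lm:step}
Let $0\leq i<k$, $0<\gamma\leq\omega_2$ and $m<\infty$. If $r^*(Y(i,\eta))\leq m$ for all $\eta<\gamma$, then $r^*(Y(i,\gamma))\leq m+1$.
\end{lemma}
\begin{proof}
Let $Y=Y(i,\gamma)$. For $\eta<\gamma$ choose a dual norm $N_\eta$ on $Y(i,\eta)^*$ with $d(N_\eta)\leq m$. Then $q_\eta(\nu)=N_\eta(\nu|_{Y(i,\eta)})$ is a weak$^*$ lower semicontinuous seminorm on $Y^*$. For $A\subset\Gamma$ let $H(A)$ consist of $0$ and of all ordinals less than $\gamma$ which occur as terms of members of $A$. Apply Lemma \ref{lm:select} to $\{p_s\}_{s\in\Gamma}$ and $\mathcal Q_A=\{q_\eta:\,\eta\in H(A)\}$. We obtain a dual norm $N$ on $Y^*$.

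Let $F$ be $N$-flat and let $I\subset F$ be a segment. A seminorm $p_s$ either vanishes on $I$ or is positive at an inner point of $I$. In both cases it is constant on $I$, and hence on $F$. Let $H=H(\{s:\,p_s>0\text{ on }F\})$. Taking $\epsilon$ small in Lemma \ref{lm:select}, we see that $q_\eta$ is constant on $F$ for every $\eta\in H$. So the restrictions of the elements of $F$ to $Y(i,\eta)$ form an $N_\eta$-flat set.

Put $Z=\spn(F-F)$. It follows that for $\eta\in H$ the subspace
\[
Z_\eta=\{\nu\in Z:\ \nu|_{Y(i,\eta)}=0\}
\]
has codimension at most $m$ in $Z$. These subspaces form a chain, so their intersection $Z'$ also has codimension at most $m$ in $Z$.

Let $\alpha=\sup H$ and $\nu\in Z'$. Then $\nu$ vanishes on $Y(i,0)$ and at $\phi_{\delta,i}$ for all $\delta\in S$ with $\delta<\alpha$. Suppose that $\delta\in S$ and $\alpha<\delta<\gamma$. For large $n$ the last term of $s=b_\delta|n$ lies strictly between $\alpha$ and $\gamma$, and so $p_s=0$ on $F$. Hence $\nu(\phi_{\delta,i}\chi_{[s]})=0$, and (\ref{eq:local}) gives $\nu(\phi_{\delta,i})=0$.

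Thus $\nu$ vanishes at all generators of $Y$, with the possible exception of $\phi_{\alpha,i}$. Therefore $\dim Z'\leq1$ and $\dim F\leq m+1$.
\end{proof}

\begin{lemma}\label{lm:top}
$r^*(Y(k-1,\omega_2))\geq k$.
\end{lemma}
\begin{proof}
Let $Y=Y(k-1,\omega_2)$, $\delta\in S$ and $0\leq i\leq k$. For all large $n\equiv i\pmod{k+1}$, a given generator of $Y$ is constant on $R_{\delta,n}$, with a value independent of $n$. Hence there is $e_{\delta,i}\in Y^*$ such that for every $f\in Y$,
\begin{equation}\label{eq:side}
\sup_{s\in R_{\delta,n}}|f(s)-e_{\delta,i}(f)|\to0\qquad\text{as }n\to\infty,\ n\equiv i\pmod{k+1}.
\end{equation}
For $j<k$ the value $e_{\delta,i}(\phi_{\delta,j})$ is $1$ if $i=j$ and $0$ otherwise. So the convex hull $Q_\delta$ of $e_{\delta,0},\dots,e_{\delta,k}$ has dimension $k$.

Let $N$ be an equivalent dual norm on $Y^*$. We will show that some $Q_\delta$ is $N$-flat. Let $m(\delta)$ be the minimum of $N$ on $Q_\delta$, attained at $\nu_\delta$. For $s\in\Gamma$ and a rational number $q$, let $h(s,q)$ be the least $\delta\in S$ such that $b_\delta$ extends $s$ and $m(\delta)<q$. If there is no such $\delta$, let $h(s,q)=0$. The ordinals $\eta<\omega_2$ such that $h(s,q)<\eta$ for all $q$ and all $s$ with terms less than $\eta$ form a club. By Theorem \ref{thm:guess} this club contains all terms of some $b_\delta$.

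Choose rationals $q_n>m(\delta)$ converging to $m(\delta)$, and put $\delta_n=h(b_\delta|n,q_n)$. Since $\delta$ itself satisfies the conditions defining $\delta_n$, we have $\delta_n\in S$, $b_{\delta_n}|n=b_\delta|n$ and $m(\delta_n)<q_n$. The terms of $b_\delta|n$ are less than $b_\delta(n)$, which is in the club. Hence
\[
b_{\delta_n}(n)<\delta_n<b_\delta(n).
\]
It follows that $R_{\delta_n,l}\subset R_{\delta,n}$ for all $l>n$. So for $f\in Y$ the number $\nu_{\delta_n}(f)$ lies in the closed convex hull of $f(R_{\delta,n})$. By (\ref{eq:side}), $\nu_{\delta_n}\to e_{\delta,i}$ in the weak$^*$ topology as $n\to\infty$, $n\equiv i\pmod{k+1}$. Lower semicontinuity gives $N(e_{\delta,i})\leq m(\delta)$ for $i=0,\dots,k$. By convexity $N\leq m(\delta)$ on $Q_\delta$, and so $Q_\delta$ is $N$-flat.
\end{proof}

\begin{theorem}\label{thm:dual}
For every $k\in\mathbb N$, over the real and over the complex field, there is a compact space $K$ such that $C(K)^*$ has an equivalent $(k+1)$-rotund dual norm and has no equivalent $k$-rotund dual norm.
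\end{theorem}
\begin{proof}
By Lemma \ref{lm:top} there is a lexicographically first pair $(i,\gamma)$ such that $r^*(Y(i,\gamma))\geq k$. Lemma \ref{lm:base} and the identity $Y(i,0)=Y(i-1,\omega_2)$ show that $\gamma>0$. Lemma \ref{lm:step} with $m=k-1$ now gives $r^*(Y(i,\gamma))=k$. The claim follows from Lemma \ref{lm:flat}.
\end{proof}

In terms of the theorem of Liu and Zhuang \cite{LZ} this reads as follows.

\begin{corollary}\label{cor:HB}
For every $k\in\mathbb N$ there is a Banach space $Y$, isomorphic to a $C(K)$ space, with the following properties.
\begin{itemize}
\item[(i)] For each bounded functional on a subspace of $Y$, the set of its norm-preserving extensions to $Y$ has dimension at most $k$.
\item[(ii)] For every equivalent norm on $Y$, some functional on a subspace of $Y$ has $k+1$ linearly independent norm-preserving extensions.
\end{itemize}
\end{corollary}
\begin{proof}
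Let $Y$ be the space of Theorem \ref{thm:dual}, normed so that $Y^*$ is $(k+1)$-rotund. Sets of norm-preserving extensions are flat, which gives (i).

For any equivalent norm on $Y$ there are linearly independent unit vectors $\nu_0,\dots,\nu_k\in Y^*$ whose average has norm one. Choose $\Phi\in Y^{**}$ of norm one with $\Phi(\nu_j)=1$ for all $j$. Let $Y_0=\bigcap_j\ker(\nu_j-\nu_0)$. Then $\Phi$ vanishes on $Y_0^\perp=\spn\{\nu_j-\nu_0\}$, and so $\|\nu_0|_{Y_0}\|=\operatorname{dist}(\nu_0,Y_0^\perp)=1$. Thus all $\nu_j$ are norm-preserving extensions of $\nu_0|_{Y_0}$.
\end{proof}

\begin{remark}
In the space of Corollary \ref{cor:HB}, the supporting functionals at each unit vector form a set of dimension at most $k$. We do not know whether there is, in ZFC, a space with this property and with no equivalent G\^ateaux smooth norm.
\end{remark}

\section{Symmetric spaces of measurable operators}

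We close by showing that no example as in Theorem \ref{thm:main} can be found among the spaces studied in \cite{CK}. Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $E$ be a symmetric Banach function space on $[0,\tau(\one))$. We write $\mu(x)$ for the singular value function of a $\tau$-measurable operator $x$, and $\mu(\infty,x)$ for its limit at infinity. The space $\nonsp=\{x:\,\mu(x)\in E\}$ is a Banach space under the norm $\|\mu(x)\|_E$ \cite{KS}. It embeds continuously into $L_1(\M,\tau)+\M$, on which $x\mapsto\int_0^s\mu(x)$ is a continuous norm for each $s>0$. The trace is \emph{$\sigma$-finite} if there are projections $e_n\uparrow\one$ with $\tau(e_n)<\infty$.

\begin{lemma}[{see \cite[Proposition 1.5 (3)]{CK}}]\label{lm:mu}
Let $x,y\in L_1(\M,\tau)+\M$ satisfy $\mu(x)=\mu(y)=\mu((x+y)/2)$ and $\mu(\infty,x)=0$. Then $x=y$.
\end{lemma}

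\begin{theorem}\label{thm:nc}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\nonsp$ has an equivalent rotund norm.
\item[(ii)] $\nonsp$ has an equivalent norm all of whose flat sets are separable.
\item[(iii)] The trace $\tau$ is $\sigma$-finite, or $\mu(\infty,f)=0$ for all $f\in E$.
\end{itemize}
\end{theorem}
\begin{proof}
It is clear that (i) implies (ii).

Assume (iii). If $\tau$ is $\sigma$-finite, take projections $e_n\uparrow\one$ of finite trace. Otherwise take $e_n=\one$. In both cases $\mu(\infty,e_nxe_n)=0$ for all $x\in\nonsp$. Apply Lemma \ref{lm:sum} to the seminorms $x\mapsto\int_0^s\mu(e_nxe_n)$, with $n\in\mathbb N$ and $s>0$ rational. Let $x,y$ belong to a flat set of the resulting norm. Then $e_nxe_n$, $e_nye_n$ and their average have the same singular value function. By Lemma \ref{lm:mu}, $e_n(x-y)e_n=0$ for all $n$. Hence $e_m(x-y)e_n=0$ for all $m,n$, and so $x=y$. This proves (i).

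Suppose now that (iii) fails. Then $\chi_{[0,\infty)}\in E$. A maximal orthogonal family of non-zero projections of finite trace is uncountable, so uncountably many of its members have trace greater than a fixed positive number. Grouping them we get mutually orthogonal projections $e_\beta$, $\beta<\omega_1$, of infinite trace. For $a\in\ell_\infty^c(\omega_1)$ we have $\mu(\sum_\beta a_\beta e_\beta)=\|a\|_\infty\chi_{[0,\infty)}$. Thus $\ell_\infty^c(\omega_1)$ embeds into $\nonsp$.

Every equivalent norm $N$ on $\ell_\infty^c(\omega_1)$ has a nonseparable flat set. This is contained in \cite{P}, and we recall the argument. Let $B_0$ be the unit ball. Given $B_n$, choose $a_n\in B_n$ with $N(a_n)>\sup_{B_n}N-2^{-n}$. Choose an ordinal $\beta_n$ for $a_n$ by Lemma \ref{lm:tail}, larger than the previous ones, and let $B_{n+1}$ be the set of all $a\in B_0$ which agree with $a_n$ below $\beta_n$. Then $B_{n+1}\subset B_n$, and the oscillation of $N$ on $B_{n+1}$ is at most $2^{-n}$. So $N$ is constant on $\bigcap_nB_n$, which is a translate of the unit ball of $\ell_\infty^c([\sup_n\beta_n,\omega_1))$. Hence (ii) fails.
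\end{proof}

\begin{corollary}
If $\nonsp$ has an equivalent $k$-rotund norm for some $k\in\mathbb N$, then it has an equivalent rotund norm.
\end{corollary}

\end{document}
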